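\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Zeros and signs of cyclotomic exponent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a theorem of Skolem--Mahler--Lech type for the exponents in the expansion $\prod(1-t^n)^{e_n}$ of a rational function with integer Taylor coefficients: for large $n$, the vanishing of $e_n$ and its growth rate depend only on the greatest common divisor of $n$ and a fixed integer. Using this we find all sets of indices on which the eventual vanishing of the exponents forces a numerical semigroup to be cyclotomic. This answers a question of Ciolan, Garc\'ia-S\'anchez, Herrera-Poyatos and Moree. We also show that a numerical semigroup is cyclotomic as soon as its exponents do not change sign on one explicit finite interval.
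\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

A numerical semigroup is an additive submonoid $S$ of $\NN=\{0,1,2,\ldots\}$ with finite complement. It is determined by its \emph{semigroup polynomial}
$$
P_S(t)=(1-t)\sum_{s\in S}t^s,
$$
and it is called \emph{cyclotomic} if $P_S$ is a product of cyclotomic polynomials. Complete intersection semigroups have this property, and E.-A.\,Ciolan, P.\,Garc\'ia-S\'anchez and P.\,Moree conjectured in~\cite{CGM16} that there are no other examples. This is known when $P_S$ has at most two irreducible factors (see~\cite{BHM21}), when $S$ has at most four generators (see~\cite{CGM16},~\cite{Xi26},~\cite{Four26}), and under certain assumptions on the Betti elements of $S$ (see~\cite{CGHM22}).

One of the main tools in this area is the \emph{cyclotomic exponent sequence} of $S$, that is, the unique sequence of integers $e_n=e_n(S)$ such that
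$$
P_S(t)=\prod_{n\ge 1}(1-t^n)^{e_n}.
$$
A semigroup is cyclotomic if and only if this sequence has finite support. In~\cite[Question~7.9]{CGHM22} it was asked whether a weaker condition on the exponents is already sufficient, and the existence of infinitely many zeros was proposed as a candidate. Our goal is to answer this question. We describe the set of zeros of an exponent sequence up to finitely many indices, and find out which vanishing conditions imply that $S$ is cyclotomic.

The description of zeros does not use the semigroup structure, so we state it for rational functions.

\begin{theorem}
\label{theorem:main}
Let $P$ and $Q$ be polynomials with integer coefficients and constant term~$1$. Write
$$
F(t)=\frac{P(t)}{Q(t)}=\prod_{n\ge 1}(1-t^n)^{e_n}.
$$
Then there exist a positive integer $N$ and numbers $\lambda_d\in\{0\}\cup(1,\infty)$, indexed by the divisors $d$ of $N$, such that
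$$
\lim_{\substack{n\to\infty\\ \gcd(n,N)=d}}|e_n|^{1/n}=\lambda_d.
$$
In particular, for all large $n$ one has $e_n=0$ if and only if $\lambda_{\gcd(n,N)}=0$. If $F$ is a polynomial that has a root which is not a root of unity, then $\lambda_N>1$.
\end{theorem}

The numbers $N$ and $\lambda_d$ can be computed from $F$, see Remark~\ref{remark:effective}. For numerical semigroups we obtain the following criterion.

\begin{theorem}
\label{theorem:sets}
For a set $Z$ of positive integers the following conditions are equivalent.
\begin{itemize}
\item[(i)] Every numerical semigroup $S$ such that $e_n(S)=0$ for all but finitely many $n\in Z$ is cyclotomic.
\item[(ii)] Every symmetric numerical semigroup with this property is cyclotomic.
\item[(iii)] Every positive integer has a multiple in $Z$.
\end{itemize}
\end{theorem}

Thus the condition proposed in~\cite{CGHM22} is not sufficient. In fact, the zeros may have density arbitrarily close to $1$ for a semigroup that is not cyclotomic. On the other hand, it is sufficient that the zeros have upper density $1$, or that $e_{k!}=0$ for infinitely many $k$.

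There is also a sufficient condition that involves only finitely many exponents, and only their signs. Recall that the \emph{conductor} of $S$ is the smallest $c\in\NN$ such that $c+\NN\subset S$.

\begin{theorem}
\label{theorem:signs}
Let $S\neq\NN$ be a numerical semigroup with conductor $c$, and let $M\ge 200c^2\log(2c)$ be an integer. Suppose that the exponents
$$
e_{M+1}(S),\ \ldots,\ e_{M+3c}(S)
$$
are either all non-negative or all non-positive. Then $S$ is cyclotomic.
\end{theorem}

In particular, a semigroup with finitely many negative exponents, or with finitely many positive ones, is cyclotomic. The length $3c$ is optimal up to a constant factor, see Remark~\ref{remark:sharp}. We point out that all these results are criteria for a semigroup to be cyclotomic. They do not settle the conjecture of~\cite{CGM16}.

Our approach is as follows. The numbers $ne_n$ are obtained by M\"obius inversion from the power sums of the reciprocal zeros and poles of $F$. This is well known (see for instance~\cite{Mo00} and~\cite{CGHM22}), and it immediately gives the asymptotics of $e_n$ when there is a single dominant root. Power sums were also used to rule out cyclotomicity in~\cite{Zh26},~\cite{Xi26} and~\cite{Four26}. In general, however, the dominant terms may cancel along an arithmetic progression, and the remaining ones may cancel with other summands of the M\"obius sum, whose length is unbounded. We deal with this by performing the inversion in two steps. The inversion at a suitable finite set of primes gives a new linear recurrence, which accounts for all the cancellation. A Galois argument then shows that the other primes contribute only an error term. For Theorem~\ref{theorem:signs} we use in addition that the power sums of a numerical semigroup satisfy a linear relation with non-negative coefficients.

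The paper is organized as follows. In~\S\ref{section:exponents} we collect the facts about exponents and power sums that we need. In~\S\ref{section:zeros} we prove Theorem~\ref{theorem:main}. In~\S\ref{section:semigroups} we prove Theorems~\ref{theorem:sets} and~\ref{theorem:signs}. In~\S\ref{section:other} we apply Theorem~\ref{theorem:main} to homotopy groups and periodic orbits. Appendix~\ref{section:estimate} contains a numerical estimate used in~\S\ref{section:semigroups}.

\medskip

\textbf{Notation and conventions.}
Algebraic numbers are regarded as complex numbers, and all logarithms are natural. We denote by $\mu$ the M\"obius function, and by $U_N$ the group of $N$-th roots of unity. The semigroup generated by $a_1,\ldots,a_k$ is denoted by $\langle a_1,\ldots,a_k\rangle$.

\section{Exponents}
\label{section:exponents}

Every series $F\in 1+t\ZZ[[t]]$ can be written in a unique way as $\prod(1-t^n)^{e_n}$ with integers~$e_n$, which are found one after another by comparing coefficients. Suppose that $F=P/Q$ is as in Theorem~\ref{theorem:main}. Then
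$$
F(t)=\prod_{\alpha\in\CC^*}(1-\alpha t)^{m(\alpha)}
$$
for a finitely supported function $m\colon\CC^*\to\ZZ$. Since $P(0)=Q(0)=1$, the support of $m$ consists of algebraic integers. The function $m$ takes equal values at conjugate algebraic numbers. If $F$ is a polynomial, then $m$ is non-negative, and we call the elements of its support the \emph{reciprocal roots} of $F$.

\begin{definition}
The \emph{power sums} of $F$ are the numbers $s_n=\sum_\alpha m(\alpha)\alpha^n$, $n\ge 1$.
\end{definition}

\begin{lemma}[{cf.~\cite{Mo00},~\cite{CGHM22}}]
\label{lemma:inversion}
One has
$$
ne_n=\sum_{k\mid n}\mu(k)s_{n/k}.
$$
\end{lemma}
\begin{proof}
Computing $-tF'/F$ from each of the two product expansions of $F$, we get
$$
\sum_{n\ge 1}s_nt^n=\sum_{d\ge 1}\frac{de_dt^d}{1-t^d}.
$$
Hence $s_n=\sum_{d\mid n}de_d$, and it remains to apply M\"obius inversion.
\end{proof}

We will use three known estimates. The first one is a consequence of the Subspace Theorem due to J.-H.\,Evertse, and to A.\,van der Poorten and H.\,P.\,Schlickewei.

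\begin{theorem}[{see~\cite{Ev84},~\cite{PS91}, and~\cite[Appendix]{FH21}}]
\label{theorem:growth}
Let $\gamma_1,\ldots,\gamma_J$ be non-zero algebraic integers such that $\gamma_i/\gamma_j$ is not a root of unity for $i\neq j$, and let $b_1,\ldots,b_J$ be non-zero algebraic numbers. Suppose that $R=\max|\gamma_j|>1$. Then for every $\varepsilon>0$ one has
$$
\left|b_1\gamma_1^n+\ldots+b_J\gamma_J^n\right|\ge R^{(1-\varepsilon)n}
$$
for all large $n$.
\end{theorem}

The next one is a special case of Tur\'an's second main theorem, with the constant $8\exp(1)$ replaced by the larger number $22$.

\begin{theorem}[{see~\cite[Chapter~5, Theorem~2]{Mon94}}]
\label{theorem:Turan}
Let $z_1,\ldots,z_c$ be complex numbers with $\max|z_j|=1$, and let $T\ge c$ be an integer. Then
$$
\max_{T-c<n\le T}\left|z_1^n+\ldots+z_c^n\right|\ge 2\left(\frac{c}{22T}\right)^c.
$$
\end{theorem}

By Kronecker's theorem, a non-zero algebraic integer that is not a root of unity has a conjugate of absolute value greater than $1$. The third estimate is V.\,Dimitrov's quantitative form of this fact.

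\begin{theorem}[{see~\cite[Theorem~1]{Di19}, and also~\cite{MS21}}]
\label{theorem:Dimitrov}
A non-zero algebraic integer of degree at most $c$ that is not a root of unity has a conjugate of absolute value at least~$2^{1/(4c)}$.
\end{theorem}

\section{Zeros}
\label{section:zeros}

In this section we prove Theorem~\ref{theorem:main}. Let $K$ be the splitting field of $PQ$ over $\QQ$, let $w$ be the number of roots of unity in $K$, and let $r$ be the product of the primes dividing $w$. Put
$$
N=rw.
$$
Note that $N$ and $r$ have the same prime divisors. We first carry out the M\"obius inversion at these primes only. Put
$$
u_n=\sum_{k\mid\gcd(n,r)}\mu(k)s_{n/k},
\qquad
\nu(\gamma)=\sum_{k\mid r}\frac{\mu(k)}{k}\,m(\gamma^k).
$$
Thus $\nu\colon\CC^*\to\QQ$ is a finitely supported function.

\begin{lemma}
\label{lemma:partial}
The following assertions hold.
\begin{itemize}
\item[(i)] One has $u_n=\sum_\gamma\nu(\gamma)\gamma^n$ for all $n\ge 1$.
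\item[(ii)] One has $ne_n=\sum_k\mu(k)u_{n/k}$, where $k$ runs over the divisors of $n$ coprime to~$N$.
\item[(iii)] The support of $\nu$ consists of algebraic integers. If the ratio of two of them is a root of unity, then this ratio is contained in $U_N$.
\end{itemize}
\end{lemma}
\begin{proof}
The sum of $\gamma^n$ over all $k$-th roots $\gamma$ of a number $\alpha\neq 0$ equals $k\alpha^{n/k}$ if $k$ divides $n$, and equals $0$ otherwise. Therefore, the sum
$$
\frac{1}{k}\sum_\gamma m(\gamma^k)\gamma^n
$$
equals $s_{n/k}$ in the first case, and $0$ in the second. This gives assertion~(i).

Every squarefree divisor of $n$ is in a unique way a product $k_0k$, where $k_0$ divides $\gcd(n,r)$, and $k$ is a squarefree divisor of $n$ coprime to $N$. For such $k$ one has $\gcd(n/k,r)=\gcd(n,r)$. Hence assertion~(ii) follows from Lemma~\ref{lemma:inversion}.

If $\nu(\gamma)\neq 0$, then $m(\gamma^k)\neq 0$ for some divisor $k$ of $r$. Thus $\gamma$ is an algebraic integer, and $\gamma^r\in K$. Suppose that also $\nu(\gamma')\neq 0$, and that $\gamma/\gamma'$ is a root of unity. Then $(\gamma/\gamma')^r$ is a root of unity in $K$, so that $(\gamma/\gamma')^{rw}=1$. This proves assertion~(iii).
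\end{proof}

For $\gamma\in\CC^*$ and a positive integer $n$ put
$$
b(\gamma,n)=\sum_{\zeta\in U_N}\nu(\zeta\gamma)\zeta^n.
$$
The coset $\gamma U_N$ contributes $b(\gamma,n)\gamma^n$ to the sum in Lemma~\ref{lemma:partial}(i). The number $b(\gamma,n)$ depends on $n$ only modulo $N$, and it is multiplied by a root of unity when $\gamma$ is replaced by another element of its coset.

\begin{lemma}
\label{lemma:Galois}
Let $d=\gcd(n,N)$. Then $b(\gamma,n)=0$ if and only if $b(\gamma,d)=0$.
\end{lemma}
\begin{proof}
The integer $n/d$ is invertible modulo $N/d$, so it is congruent modulo $N/d$ to an integer $a$ coprime to $N$. Then $n\equiv ad$ modulo $N$. Since $\nu$ takes rational values, the automorphism of $\QQ(U_N)$ that raises the elements of $U_N$ to the power $a$ maps $b(\gamma,d)$ to~$b(\gamma,n)$.
\end{proof}

For a divisor $d$ of $N$ put
\begin{equation}
\label{eq:R}
R_d=\max\{|\gamma| \mid b(\gamma,d)\neq 0\},
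\end{equation}
where the maximum of the empty set is $0$. Put $\lambda_d=R_d$ if $R_d>1$, and $\lambda_d=0$ otherwise.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Fix a divisor $d$ of $N$, and let $\Lambda$ be the set of positive integers $n$ with $\gcd(n,N)=d$. There are finitely many cosets $\gamma U_N$ with $b(\gamma,d)\neq 0$, and each of them meets the support of $\nu$. Choose their representatives $\gamma_1,\ldots,\gamma_J$ in this support. By Lemmas~\ref{lemma:partial}(i) and~\ref{lemma:Galois}, for every $n\in\Lambda$ one has
\begin{equation}
\label{eq:u}
u_n=\sum_{j=1}^J b(\gamma_j,n)\gamma_j^n,
\end{equation}
and none of the coefficients $b(\gamma_j,n)$ vanishes. In particular,
\begin{equation}
\label{eq:upper}
|u_n|\le CR_d^n\quad\text{for all } n\in\Lambda,
\end{equation}
where $C=\sum_\gamma|\nu(\gamma)|$. If $n\in\Lambda$ and $k$ is a divisor of $n$ coprime to $N$, then $n/k\in\Lambda$. Hence~\eqref{eq:upper} applies to every summand in Lemma~\ref{lemma:partial}(ii).

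Suppose that $R_d\le 1$. Since $n$ has at most $2\sqrt{n}$ divisors, we get $|ne_n|\le 2C\sqrt{n}$ for $n\in\Lambda$. Since $e_n$ is an integer, it vanishes for all large $n\in\Lambda$.

Now suppose that $R_d>1$. Estimating the summands with $k\ge 2$, we get
\begin{equation}
\label{eq:tail}
|ne_n-u_n|\le CnR_d^{n/2}\quad\text{for all } n\in\Lambda.
\end{equation}
The set $\Lambda$ is a finite union of residue classes modulo $N$. On each of them the coefficients in~\eqref{eq:u} are constant non-zero algebraic numbers. By Lemma~\ref{lemma:partial}(iii), the numbers $\gamma_j$ are algebraic integers, and $\gamma_i/\gamma_j$ is not a root of unity for $i\neq j$. Therefore, Theorem~\ref{theorem:growth} shows that for every $0<\varepsilon<\frac12$ one has
$$
|u_n|\ge R_d^{(1-\varepsilon)n}
$$
for all large $n\in\Lambda$. Together with~\eqref{eq:upper} and~\eqref{eq:tail} this implies that $|e_n|^{1/n}$ tends to $R_d$ along~$\Lambda$.

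Finally, suppose that $F$ is a polynomial with a root that is not a root of unity. Let $\alpha$ be its reciprocal root of the largest absolute value $\rho$. Then $\rho>1$ by Kronecker's theorem. If $|\gamma|\ge\rho$ and $k\ge 2$, then $|\gamma^k|>\rho$, so that $m(\gamma^k)=0$. Thus
\begin{equation}
\label{eq:dominant}
\nu(\gamma)=m(\gamma)\quad\text{whenever } |\gamma|\ge\rho.
\end{equation}
Since $m$ is non-negative, we obtain
$$
b(\alpha,N)=\sum_{\zeta\in U_N}m(\zeta\alpha)>0,
$$
while $b(\gamma,N)=0$ for $|\gamma|>\rho$. Hence $\lambda_N=\rho>1$.
\end{proof}

\begin{remark}
\label{remark:effective}
Formula~\eqref{eq:R} requires only a finite computation with algebraic numbers. Thus one can decide whether the sequence $e_n$ has infinitely many zeros, and find the residue classes on which it eventually vanishes. However, Theorem~\ref{theorem:growth} is not effective, so we obtain no bound for the largest of the finitely many other zeros.
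\end{remark}

The proof shows that infinitely many zeros can occur only for rather special polynomials.

\begin{corollary}
\label{corollary:finite}
Let $F\in 1+t\ZZ[t]$, and let $\alpha$ be its reciprocal root of the largest absolute value $\rho$. Suppose that $\rho>1$, and that $\beta/\alpha$ is not a root of unity for any reciprocal root $\beta\neq\alpha$. Then $|e_n|^{1/n}$ tends to $\rho$. In particular, only finitely many exponents vanish.
\end{corollary}
\begin{proof}
By~\eqref{eq:dominant} one has $b(\alpha,d)=m(\alpha)\neq 0$, and hence $R_d=\rho$, for every divisor $d$ of~$N$.
\end{proof}

For the zeros at prime indices there is a description in terms of factorizations of~$F$.

\begin{proposition}
\label{proposition:primes}
In the notation of Theorem~\ref{theorem:main}, one has $e_p=0$ for infinitely many primes $p$ if and only if
$$
F(t)=F_1(t)\prod_{\ell}F_\ell(t^\ell),
$$
where $\ell$ runs over a finite set of primes, the functions $F_1,F_\ell\in\CC(t)$ take the value $1$ at the origin, and all zeros and poles of $F_1$ in $\CC$ are roots of unity.
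\end{proposition}
\begin{proof}
Suppose that such a factorization exists. For a prime $p$ different from all the primes $\ell$, the $p$-th power sums of $F$ and $F_1$ coincide, and hence they are bounded. Thus the integer $e_p=(s_p-s_1)/p$ vanishes for large $p$.

Conversely, suppose that $e_p=0$ for infinitely many primes. Then $R_1\le 1$ by Theorem~\ref{theorem:main}. For a divisor $k>1$ of $r$ the function $\zeta\mapsto m((\zeta\gamma)^k)$ on $U_N$ is constant on the cosets of $U_k$, and the sum of the elements of each coset is zero. Therefore,
$$
b(\gamma,1)=\sum_{\zeta\in U_N}m(\zeta\gamma)\zeta,
$$
and this sum vanishes whenever $|\gamma|>1$. Since $m$ is Galois invariant, the vanishing is preserved when an algebraic number $\gamma$ is replaced by its conjugate. By Kronecker's theorem we conclude that
$$
\sum_{\zeta\in U_N}m(\zeta\alpha)\zeta=0
$$
for every $\alpha$ in the support of $m$ that is not a root of unity.

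The theorem of R\'edei, de Bruijn and Schoenberg (see~\cite[Theorem~2.2]{LL00}) says that a function $f\colon U_N\to\ZZ$ with $\sum f(\zeta)\zeta=0$ is an integer linear combination of characteristic functions of cosets of the subgroups $U_\ell$, where $\ell$ is a prime dividing $N$. Apply it to $f(\zeta)=m(\zeta\alpha)$. Since
$$
\prod_{\zeta\in\eta U_\ell}(1-\zeta\alpha t)=1-(\eta\alpha)^\ell t^\ell,
$$
the factor of $F$ that corresponds to the coset $\alpha U_N$ is a product of rational functions of the variables $t^\ell$. The remaining factors form $F_1$.
\end{proof}

\section{Numerical semigroups}
\label{section:semigroups}

Let $S$ be a numerical semigroup with conductor $c$. Then $P_S$ is a monic polynomial of degree $c$ with integer coefficients and constant term $1$. Recall that $S$ is symmetric if and only if $P_S$ is palindromic, see~\cite{CGM16}. From now on $s_n$ denotes the $n$-th power sum of $P_S$. We start with three examples.

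\begin{example}
Let $S=\langle 3,4,5\rangle$, so that $P_S=1-t+t^3$. Its reciprocal roots are the roots of the irreducible polynomial $x^3-x^2+1$ of discriminant $-23$. One of them lies in the interval $(-1,0)$, and the other two, say $\alpha$ and $\bar\alpha$, lie outside the unit circle. The Galois group is the full symmetric group. Hence an equality $\alpha^k=\bar\alpha^k$ with $k\ge 1$ would imply that the $k$-th powers of all three roots coincide, which is impossible. By Corollary~\ref{corollary:finite} only finitely many exponents of $S$ vanish.
\end{example}

\begin{example}[{cf.~\cite{CGM16}}]
\label{example:5678}
Let $S_0=\langle 5,6,7,8\rangle$. Then
$$
P_{S_0}=1-t+t^5-t^9+t^{10},
$$
so that $S_0$ is symmetric. By Newton's identities the power sums $s_1,\ldots,s_{13}$ are
$$
1,\ 1,\ 1,\ 1,\ -4,\ -5,\ -6,\ -7,\ 1,\ -4,\ 1,\ 7,\ 14.
$$
Since $14$ is not a sum of ten roots of unity, the semigroup $S_0$ is not cyclotomic.
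\end{example}

The next example is an instance of the standard gluing construction.

\begin{example}
\label{example:gluing}
Let $g\ge 2$ be an integer, and let $h$ be an element of $S_0$ coprime to~$g$. Put $S=gS_0+h\NN$. Since $gh\in gS_0$, every element of $S$ can be written in a unique way as $gs+jh$ with $s\in S_0$ and $0\le j<g$. Therefore,
\begin{equation}
\label{eq:gluing}
P_S(t)=P_{S_0}(t^g)\cdot\frac{(1-t)(1-t^{gh})}{(1-t^g)(1-t^h)}.
\end{equation}
The second factor is a palindromic polynomial of degree $(g-1)(h-1)$. Hence $S$ is symmetric, and by Example~\ref{example:5678} it is not cyclotomic. Furthermore, \eqref{eq:gluing} shows that $e_n(S)=0$ unless $g$ divides $n$ or $n\in\{1,h\}$. Thus the zeros have density at least~$1-1/g$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{theorem:sets}]
Obviously, (i) implies~(ii).

Suppose that (iii) fails, so that $Z$ contains no multiple of some integer $g$. Replacing $g$ by $2g$, we may assume that $g\ge 2$. The semigroup from Example~\ref{example:gluing} is symmetric and not cyclotomic, while $e_n=0$ for all $n\in Z\setminus\{1,h\}$. Hence (ii) fails as well.

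Now suppose that (iii) holds, and let $S$ be a numerical semigroup that is not cyclotomic. By Theorem~\ref{theorem:main} there is a positive integer $N$ such that $e_n(S)\neq 0$ for all large multiples $n$ of $N$. The set $Z$ contains a multiple of $kN$ for every $k\ge 1$, and thus contains arbitrarily large multiples of $N$. Hence $e_n(S)\neq 0$ for infinitely many $n\in Z$, which gives~(i).
\end{proof}

We proceed to the signs of the exponents. The only property of semigroup polynomials that matters here is the following.

\begin{lemma}
\label{lemma:Apery}
Let $S\neq\NN$ be a numerical semigroup with conductor $c$. Then there is a set $W\subset\{0,\ldots,2c-1\}$ of at most $c$ elements such that $0\in W$ and
$$
\sum_{v\in W}s_{n-v}=0\quad\text{for all } n\ge 2c.
$$
\end{lemma}
\begin{proof}
Let $W=S\setminus(c+S)$ be the Ap\'ery set of $S$ with respect to $c$. It consists of the smallest elements of $S$ in the $c$ residue classes modulo $c$. Thus it contains $0$, and its elements do not exceed $2c-1$. One has
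$$
\sum_{v\in W}t^v=(1-t^c)\sum_{s\in S}t^s=(1+t+\ldots+t^{c-1})P_S(t).
$$
Hence $\sum_{v\in W}\alpha^{n-v}=0$ for every reciprocal root $\alpha$ of $P_S$. It remains to add up these equalities with multiplicities $m(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:signs}]
Note that $c\ge 2$. Suppose that $S$ is not cyclotomic, and let $\rho$ be the largest absolute value of a reciprocal root of $P_S$. By Theorem~\ref{theorem:Dimitrov} one has
\begin{equation}
\label{eq:rho}
\rho\ge 2^{1/(4c)}.
\end{equation}
Put
$$
T=M+3c,\qquad E=\frac{Tc}{2}\,\rho^{T/2}.
$$
For all $d$ one has $|s_d|\le c\rho^d$. Since the proper divisors of $n$ do not exceed $n/2$, Lemma~\ref{lemma:inversion} gives
$$
|ne_n-s_n|\le E\quad\text{for all } n\le T.
$$
By assumption there is a sign $\sigma=\pm 1$ such that $\sigma e_n\ge 0$ for $M<n\le T$. Therefore,
\begin{equation}
\label{eq:one-side}
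\sigma s_n\ge -E\quad\text{for } M<n\le T.
\end{equation}

Let $T-c<n\le T$, and let $W$ be the set from Lemma~\ref{lemma:Apery}. Then $M<n-v\le T$ for all $v\in W$, so that
$$
\sigma s_n=-\sum_{v\in W\setminus\{0\}}\sigma s_{n-v}\le (c-1)E.
$$
Together with~\eqref{eq:one-side} this shows that $|s_n|\le cE$ for all such $n$.

On the other hand, apply Theorem~\ref{theorem:Turan} to the $c$ numbers $\alpha/\rho$, where $\alpha$ runs over the reciprocal roots of $P_S$ counted with multiplicities. We find an index $T-c<n\le T$ with
$$
|s_n|\ge 2\left(\frac{c}{22T}\right)^c\rho^{n}\ge 2\left(\frac{c}{22T}\right)^c\rho^{T-c}.
$$
Comparing the two bounds, we obtain
$$
\rho^{T/2-c}\le\frac{Tc^2}{4}\left(\frac{22T}{c}\right)^c.
$$
Put $x=T/c$. In view of~\eqref{eq:rho}, the last inequality implies that
$$
2^{(x-2)/8}\le c^3(22x)^{c+1}.
$$
Since $x\ge 200c\log(2c)$, this contradicts Lemma~\ref{lemma:estimate}.
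\end{proof}

\begin{remark}
\label{remark:sharp}
In Example~\ref{example:gluing} take $h=5$ and an arbitrary $g\ge 2$ not divisible by~$5$. Then $c=14g-4$, and there are runs of $g-1>\frac{c}{14}-1$ consecutive zero exponents with arbitrarily large indices. Hence the length of the interval in Theorem~\ref{theorem:signs} has to be linear in $c$, however large $M$ is. We do not know the optimal lower bound for $M$.
\end{remark}

\begin{remark}
Theorem~\ref{theorem:signs} has no analog for arbitrary polynomials. For instance, the exponent $e_n$ of $1-2t$ is the number of monic irreducible polynomials of degree $n$ over the field of two elements, so it is always positive.
\end{remark}

\section{Homotopy groups and periodic orbits}
\label{section:other}

By Fatou's lemma, a series in $1+t\ZZ[[t]]$ that represents a rational function is a ratio of two polynomials in $1+t\ZZ[t]$. Thus Theorem~\ref{theorem:main} applies to every rational generating function with a product expansion of this kind. We mention two cases.

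\begin{corollary}
Let $X$ be a simply connected finite CW complex such that the series $\sum\dim H_n(\Omega X,\QQ)\,t^n$ is a rational function. Put $r_n=\dim\pi_{n+1}(X)\otimes\QQ$. Then there is a positive integer $N$ such that on each of the sets $\{n\mid\gcd(n,N)=d\}$, where $d$ divides $N$, either $r_n$ eventually vanishes, or $r_n^{1/n}$ tends to a limit greater than~$1$. In particular, the degrees in which the homotopy groups of $X$ are finite form an eventually periodic set.
\end{corollary}
\begin{proof}
By the theorems of Milnor--Moore and Poincar\'e--Birkhoff--Witt the series in question equals
$$
\prod_{n\ \mathrm{odd}}(1+t^n)^{r_n}\prod_{n\ \mathrm{even}}(1-t^n)^{-r_n},
$$
see~\cite[\S33]{FHT01}. After the substitution $t\mapsto -t$ its exponents are $e_n=(-1)^{n+1}r_n$, and we apply Theorem~\ref{theorem:main}.
\end{proof}

\begin{corollary}
Let $f$ be a map of a set to itself such that every iterate of $f$ has finitely many fixed points. Suppose that the zeta function
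$$
\exp\left(\sum_{n\ge 1}\frac{|\mathrm{Fix}(f^n)|}{n}\,t^n\right)
$$
is rational. Then there is a positive integer $N$ such that for large $n$ the existence of a periodic orbit of length $n$ depends only on $\gcd(n,N)$.
\end{corollary}
\begin{proof}
The exponent $e_n$ of the zeta function is minus the number of periodic orbits of length $n$.
\end{proof}

\appendix

\section{An estimate}
\label{section:estimate}

Here we check the inequality used in the proof of Theorem~\ref{theorem:signs}.

\begin{lemma}
\label{lemma:estimate}
Let $c\ge 2$ and $x\ge 200c\log(2c)$ be real numbers. Then
$$
2^{(x-2)/8}>c^3(22x)^{c+1}.
$$
\end{lemma}
\begin{proof}
Put $L=\log(2c)$ and $x_0=200cL$. One has $1.38<L\le c$ and $c+1\le 1.5c$. Consider the function
$$
f(x)=\frac{(x-2)\log 2}{8}-(c+1)\log(22x)-3\log c.
$$
For $x\ge x_0$ we have
$$
f'(x)=\frac{\log 2}{8}-\frac{c+1}{x}>0.086-\frac{1.5}{200L}>0.
$$
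Thus it is enough to show that $f(x_0)>0$. Since $cL>2.7$, one has
$$
\frac{(x_0-2)\log 2}{8}>17.2cL-0.18>17cL.
$$
Furthermore, $22x_0\le 1100(2c)^2$, so that
$$
\log(22x_0)<7.01+2L<7.1L.
$$
Finally, $3\log c\le 1.5cL$. Therefore,
$$
f(x_0)>(17-10.65-1.5)cL>0.\qedhere
$$
\end{proof}

\end{document}
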